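\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hg}{\mathbb{H}_g^+}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Ug}{\mathfrak{A}_g}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
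\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\tors}{\mathrm{tors}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Gao's cases of the Andr\'e-Pink-Zannier conjecture]{Gao's cases of the Andr\'e-Pink-Zannier conjecture by homotheties and reduction modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao proved three cases of the Andr\'e-Pink-Zannier conjecture for the universal family of abelian varieties: torsion points over a base of dimension at most one, torsion points over a CM isogeny class, and curves. We give a short proof of all three over $\C$. The statement about the base comes from earlier work of Orr. Along the fibers we need no point counting, functional transcendence or arithmetic height. The torsion case follows from Serre's homotheties and a dichotomy at the prime $2$. For curves, we show that the points in question have bounded order modulo each prime, and that a Galois-stable subset of an isogeny class is finite if all its reductions are.
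\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $N\geqslant3$. Let $\Ag$ be the moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level-$N$-structure, and let $[\pi]\colon\Ug\to\Ag$ be its universal family. We write $A_b$ for the fiber over $b$. Subvarieties are closed and defined over $\C$. The notions of weakly special subvariety and generalized Hecke orbit are recalled in \S\ref{SecFamily}. They are related by the Andr\'e-Pink-Zannier conjecture \cite[Conjecture~1.6]{Pink}.

\begin{conj}\label{APZ}
An irreducible subvariety $Y$ of $\Ug$ which meets one generalized Hecke orbit in a Zariski dense set is weakly special.
\end{conj}

The purpose of this paper is to give simpler proofs of the two main results of Gao \cite{Gao} on this conjecture. Gao follows the Pila-Zannier method on $\Ug$. He combines the Pila-Wilkie theorem, polynomial lower bounds for Galois orbits, Moriwaki heights and his mixed Ax-Lindemann theorem.

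We treat the base $[\pi]Y$ and the fibers separately. For the base we quote the theorems of Orr \cite{Orr} on $\Ag$, from the paper on which Gao also builds. Orr's proofs use o-minimality, so it remains present through this citation. Like Gao, we quote the Mordell-Lang theorem for a curve inside a single fiber. The other deep inputs are three general theorems on one fixed abelian variety, due to Serre, Faltings and Masser-W\"ustholz (Theorem~\ref{Inputs}), which we need only in qualitative form. All these results predate \cite{Gao}, and no result of \cite{Gao} is used.

\subsection{The torsion case}
For $a\in\Ag$, let $\Lambda_a$ be the set of $b\in\Ag$ with $A_b$ isogenous to $A_a$. Our isogenies need not respect polarizations. By a subgroup of $[\pi]^{-1}(Z)$ we mean a closed subset meeting each fiber in a subgroup.

\begin{defn}
The \textbf{$a$-special points} of $\Ug$ are the torsion points of the fibers over $\Lambda_a$. A subvariety $Y$ through such a point is \textbf{$a$-special} when $Z=[\pi]Y$ is totally geodesic and some subgroup of $[\pi]^{-1}(Z)$ has $Y$ as an irreducible component.
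\end{defn}

\begin{thm}[{\cite[Theorem~1.5]{Gao}}]\label{MainTorsion}
Let $Y\subset\Ug$ be an irreducible subvariety in which the $a$-special points are Zariski dense. Then $Y$ is $a$-special in each of the following cases:
\begin{enumerate}
\item $\dim[\pi]Y\leqslant1$;
\item $a$ is a special point of $\Ag$.
\end{enumerate}
\end{thm}

The closest earlier proof is that of Dill \cite{DillTorsion} over $\bar\Q$. He observed that a Galois element acting on the torsion of $A_a$ as a homothety preserves every quotient of $A_a$, and then applied the method of Lang, Serre, Tate and Hindry \cite{Hindry} in each fiber with uniform bounds. Richard and Yafaev \cite{RYMixed} obtain a more general result by combining homotheties with equidistribution in o-minimal families.

We keep Dill's observation, but need neither uniform bounds nor equidistribution. A case distinction on the $2$-primary part of a torsion point leads directly to an equation $[m]X=X+\xi$ for the generic fiber $X$. In a fixed group, distinctions of this kind appear in the work of Beukers-Smyth \cite{BS} and Galateau-Mart\'inez \cite{GM}.

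\subsection{The non-torsion case}
\begin{thm}[{\cite[Theorem~1.6]{Gao}}]\label{MainCurve}
An irreducible curve in $\Ug$ containing infinitely many points of one generalized Hecke orbit is weakly special.
\end{thm}

Over $\bar\Q$, Lin and Wang \cite{LW} used heights to treat isogeny orbits of finitely generated subgroups of a simple abelian variety. Dill \cite{DillCurves} treated all subgroups of finite rank by the Pila-Zannier method. A recent preprint of Richard \cite{Richard} announces Conjecture~\ref{APZ} over $\bar\Q$ in every dimension, by Vojta's method followed by point counting.

Our argument for a curve $Y$ not contained in a fiber has three steps.
\begin{enumerate}
\item A fixed multiple of each point of the orbit on $Y$ comes from a rational point of an abelian variety which is isogenous to $A_a$ over the ground field. This is a weak form, for curves, of the reduction to the ``mordellic part'' in \cite{RYMixed}.
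\item Isogenous abelian varieties over a finite field have the same number of points. Hence our points have bounded order modulo each prime. Unless $Y$ is constant up to torsion, they therefore have finitely many reductions at each prime.
\item A Galois-stable subset of $\Lambda_a$ with finitely many reductions at each prime is finite.
\end{enumerate}
We know of no earlier use of the last two steps in this problem.

\subsection*{Structure of the paper}
Definitions are collected in \S\ref{SecFamily}. In \S\ref{SecWS} we deal with the base and give a criterion for a curve to be weakly special. The Galois action on $\Lambda_a$ is the subject of \S\ref{SecGalois}, and Theorem~\ref{MainTorsion} follows in \S\ref{SecTorsion}. Step (3) is carried out in \S\ref{SecReduction}. Steps (1) and (2), and the proof of Theorem~\ref{MainCurve}, are in \S\ref{SecCurve}. Two by-products are recorded in \S\ref{SecVariants}.

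\section{Universal family and generalized Hecke orbits}\label{SecFamily}
Let $V$ be the standard representation of $\GSp_{2g}$ over $\Q$, and let $\Hg$ be the Siegel space, viewed as a set of Hodge structures on $V$. The connected mixed Shimura datum of $\Ug$ is
\[
(P,\cX^+)=(V\rtimes\GSp_{2g},\ V(\R)\times\Hg),
\]
where $(v,x)$ stands for $\mathrm{int}(v)\circ x$. There is a lattice $V_\Z\subset V(\Q)$ such that the covering map $\unif\colon\cX^+\to\Ug$ identifies $V(\R)/V_\Z$, with the complex structure $x$, with the fiber over the image of $x$.

A \textbf{weakly special subvariety} is a set $\unif(H(\R)^+\tilde y)$, where $(Q,\cY^+)$ is a connected mixed Shimura subdatum, $\tilde y\in\cY^+$, and $H$ is a connected normal subgroup of $Q$ without non-trivial torus quotient. Such a set is an irreducible subvariety. The same definition in $\Ag$ gives the totally geodesic subvarieties \cite[4.3]{Moonen}.

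The \textbf{generalized Hecke orbit} of $s\in\Ug$ consists of the points $\unif(\varphi\circ\tilde s)$, where $\unif(\tilde s)=s$ and $\varphi$ is an automorphism of $(P,\cX^+)$. We need only one property of it. For $a\in\Ag$ and a subgroup $\Gamma\subset A_a(\C)$, put
\[
\Sigma_\Gamma=\{f(x)\mid x\in\Gamma,\ b\in\Lambda_a,\ f\colon A_a\to A_b\text{ an isogeny}\}.
\]

\begin{lemma}\label{Hecke}
Let $s\in A_a$, and let $\Gamma$ be the group of points of $A_a$ with a positive multiple in $\Z s$. The generalized Hecke orbit of $s$ is contained in $\Sigma_\Gamma$.
\end{lemma}
\begin{proof}
Let $t=\unif(\varphi\circ\tilde s)$ with $\tilde s=(v,x)$. On the unipotent radical $V$, the map $\varphi$ is a linear automorphism $\alpha$. It sends the Levi subgroup $\GSp_{2g}$ to its conjugate by some $v_0\in V(\Q)$. Hence $\varphi\circ\tilde s=(\alpha v+v_0,\alpha x\alpha^{-1})$. Choose $n\geqslant1$ with $n\alpha V_\Z\subset V_\Z$ and $nv_0\in V_\Z$. Then $n\alpha$ induces an isogeny $f\colon A_a\to A_{[\pi]t}$ with $f(s)=nt$. Any preimage of $t$ under $f$ lies in $\Gamma$.
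\end{proof}

\section{Weakly special subvarieties}\label{SecWS}
\subsection{The base}
We state Orr's results up to finite covers, which makes them independent of the level.

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{Orr}}]\label{OrrThm}
Let $Z\subset\Ag$ be an irreducible subvariety of positive dimension in which $Z\cap\Lambda_a$ is Zariski dense.
\begin{enumerate}
\item If $Z$ is a curve, it is weakly special.
\item In general there are a connected Shimura subdatum $(G,X^+)$ of $(\GSp_{2g},\Hg)$ and a splitting $(G^{\mathrm{ad}},X^+)=(G_1,X_1^+)\times(G_2,X_2^+)$, with $\dim X_1^+>0$, such that $Z=\iota(S_1\times Z')$. Here $S_i$ is an arithmetic quotient of $X_i^+$, the finite morphism $\iota\colon S_1\times S_2\to\Ag$ is the natural one, and $Z'\subset S_2$ is an irreducible subvariety.
\end{enumerate}
\end{thm}

The CM case of the next corollary is well known. We include its deduction from Theorem~\ref{OrrThm}.

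\begin{cor}\label{Base}
Let $Z\subset\Ag$ be an irreducible subvariety in which $Z\cap\Lambda_a$ is Zariski dense. If $\dim Z\leqslant1$ or $a$ is special, then $Z$ is weakly special.
\end{cor}
\begin{proof}
Only the case of special $a$ needs an argument. We show that $Z$ is then special, by induction on $\dim Z$ for all special $a$ at once. This is clear for a point. Otherwise write $Z=\iota(S_1\times Z')$ and fix a special point $s_1\in S_1$.

For a dense set of $z\in Z'$ there is an $s\in S_1$ with $\iota(s,z)\in\Lambda_a$. Lift $s_1$, $s$ and $z$ to the spaces $X_i^+$. The Mumford-Tate group $\MT(s_1,z)\subset G$ maps with finite kernel to $G_1\times G_2\times G^{\mathrm{ab}}$. Its image in $G_1$ is a torus independent of $z$. Its image in $G_2\times G^{\mathrm{ab}}$ equals the image of the torus $\MT(s,z)\simeq\MT(A_a)$. So $\MT(s_1,z)$ is a torus which splits over a number field $F$ independent of $z$.

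Consequently each simple factor of $A_{\iota(s_1,z)}$ has complex multiplication by a subfield of $F$. These subfields carry finitely many CM types, so the points $\iota(s_1,z)$ lie in finitely many CM isogeny classes. One class is dense in $\iota(\{s_1\}\times Z')$, which is special by induction. Hence $Z'$ is special, and so is $Z$.
\end{proof}

\subsection{Curves}\label{SubsecCurves}
Let $Y\subset\Ug$ be an irreducible curve not contained in a fiber. Pulling back $\Ug$ to the generic point of $Y$ gives an abelian variety $B$ over $\C(Y)$ with a tautological point $y\in B(\C(Y))$. We call $Y$ \textbf{constant up to torsion} if $my=\theta(\beta)$ for some $m\geqslant1$, some complex abelian variety $B_0$, some $\beta\in B_0(\C)$ and some homomorphism $\theta\colon B_{0,\C(Y)}\to B$.

\begin{lemma}\label{Criterion}
If $Y$ is constant up to torsion and $[\pi]Y$ is weakly special, then $Y$ is weakly special.
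\end{lemma}
\begin{proof}
Let $U\subset Y$ be a smooth dense open subset over which $\theta$ extends. Lift $U\to\Ug$ to a map $u\mapsto(v(u),x(u))$ from the universal cover $\tilde U$ to $\cX^+$, and fix $x_0\in x(\tilde U)$. Let $G$ be the generic Mumford-Tate group and $H$ the connected algebraic monodromy group of the family over $U$. Then $H$ is a semi-simple normal subgroup of $G$. The orbit $D=H(\R)^+x_0$ contains $x(\tilde U)$, and its image in $\Ag$ is the smallest weakly special subvariety containing $[\pi]Y$ \cite[3.6, 3.7, 4.3]{Moonen}. Thus $\dim D=1$.

The map $H_1(B_0,\Q)\to V$ induced by $\theta$ is constant on $\tilde U$. Its image is fixed by monodromy, so lies in $V^H$. Hence there is a $w\in V^H(\R)$ with $mv(u)\in mw+V_\Z$ for all $u$. By continuity $v(u)=v_0+w$ for a fixed $v_0\in V(\Q)$.

The group $H$ is normal in $V^H\rtimes G$, which underlies a subdatum with domain $V^H(\R)\times G(\R)^+x_0$. Conjugating by $v_0$, we see that $\unif(\{v_0+w\}\times D)$ is weakly special. It is an irreducible curve containing $U$, so it equals $Y$.
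\end{proof}

\section{Galois action on an isogeny class}\label{SecGalois}
From now on we fix $a\in\Ag$ and write $A=A_a$, $\Lambda=\Lambda_a$ and $E=\End(A)$. Let $K\subset\C$ be any finitely generated field containing $\zeta_N=e^{2\pi i/N}$ over which $a$ and all elements of $E$ are defined. Put $G_K=\Gal(\bar K/K)$. The points $b\in\Lambda$ and the isogenies $A\to A_b$ are defined over $\bar K$, and $A[N]\subset A(K)$.

\begin{thm}\label{Inputs}
\begin{enumerate}
\item (Serre) There is a $c\geqslant1$ such that, for every $u\in\hat\Z^\times$, some element of $G_K$ acts on $A_\tors$ as multiplication by $u^c$.
\item (Faltings) For every prime $\ell$, the image of any open subgroup of $G_K$ spans the commutant of $E$ in $\End(T_\ell A\otimes\Q_\ell)$.
\item (Masser-W\"ustholz) Let $B$ be an abelian variety over $K$ and let $d\geqslant1$. If $B'$ is $\bar K$-isogenous to $B$ and is defined over an extension of $K$ of degree at most $d$, there are $\bar K$-isogenies $B\to B'$ and $B'\to B$ of degree bounded in terms of $B$, $K$ and $d$.
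\end{enumerate}
\end{thm}
\begin{proof}
For number fields, (1) is \cite[Th\'eor\`eme~3]{Wintenberger}. In general, extend $A$ to an abelian scheme over a normal $\Q$-variety with function field $K$. The Galois image of a closed fiber is a subgroup of the Galois image of $A$, which gives (1). For (2) see \cite[Chapter~VI]{FW}. Statement (3) is the theorem of \cite{MW}, extended to finitely generated fields in \cite[Theorem~5.1]{Orr}.
\end{proof}

We call $\sigma\in G_K$ a \textbf{homothety} if it acts on $A_\tors$ by an element of $\hat\Z^\times$. The next lemma is the observation from \cite{DillTorsion} mentioned in the introduction.

\begin{lemma}\label{Fix}
A homothety fixes every $b\in\Lambda$ and commutes with every isogeny $f\colon A\to A_b$. If $S\to\Ag$ is a quasi-finite morphism of $K$-varieties, there is an $e\geqslant1$ such that the $e$-th power of any homothety fixes every point of $S$ above $\Lambda$.
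\end{lemma}
\begin{proof}
Let $L$ be the fixed field of a homothety $\sigma$. Since $\sigma$ preserves $\ker f$, the quotient $q\colon A\to A/\ker f$ is defined over $L$. Use $f$ to transport the polarization and the level structure of $A_b$ to this quotient.

The polarization is determined by its pull-back under $q$, which lies in $\Hom(A,A^\vee)\simeq E$. So it is defined over $L$. The level structure is defined over $L$ as well: $\sigma$ acts on the torsion of the quotient by the same scalar as on $A_\tors$, and this scalar is $1$ modulo $N$. As $\Ag$ is a fine moduli space, both $b$ and the isomorphism $A/\ker f\to A_b$ are defined over $L$.

For the last assertion take $e=d!$, where $d$ bounds the cardinality of the fibers of $S\to\Ag$.
\end{proof}

\section{Proof of the torsion case}\label{SecTorsion}
The heart of the proof is the following geometric statement.

\begin{prop}\label{Coset}
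Let $\cB\to S$ be an abelian scheme over an irreducible complex variety, with geometric generic fiber $B$. Let $Y\subset\cB$ be an irreducible subvariety dominating $S$ whose geometric generic fiber $X\subset B$ is irreducible. Suppose that, for some $c\geqslant1$, the set
\[
\Theta=\{t\in Y\mid t\text{ is torsion in its fiber and }u^ct\in Y\text{ for all }u\in\hat\Z^\times\}
\]
is Zariski dense in $Y$. Then $X$ is a translate of an abelian subvariety by a torsion point.
\end{prop}
\begin{proof}
The stabilizer of $X$ is defined over $\C(S)$. After shrinking $S$ we may divide $\cB$ by it, and the hypotheses pass to the image of $Y$. So it suffices to assume that the stabilizer is trivial and to prove that $X$ is a torsion point.

Let $Y_0$ be the set of $t\in Y$ such that $t+\xi\in Y$ for some point $\xi$ of order $2$ in the fiber of $t$. It is closed, because the points of order $2$ form a finite $S$-scheme. It differs from $Y$, because no point of order $2$ stabilizes $X$. Thus $\Theta\setminus Y_0$ is dense in $Y$.

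Fix $k\geqslant1$ such that every element of $1+2^k\Z_2$ is a $c$-th power in $\Z_2^\times$, and put $m=2^c$. Let $t\in\Theta\setminus Y_0$. Write $t=t_2+t'$, with $t_2$ of $2$-power order and $t'$ of odd order.
\begin{itemize}
\item Letting $u$ vary with all odd components equal to $1$, we get $t+\Z\,2^kt_2\subset Y$. Since $t\notin Y_0$, this forces $2^kt_2=0$.
\item Taking $u$ equal to $1$ at the prime $2$ and to $2$ at all odd primes, we get $t_2+mt'\in Y$. Hence $mt\in Y+\cB[2^k]$.
\end{itemize}
The set $Y+\cB[2^k]$ is closed, so it contains $[m]Y$. As $X$ is irreducible, it follows that $[m]X=X+\xi$ for some $\xi\in B[2^k]$.

We conclude with a classical degree count (cf.\ \cite[Lemme~6]{Hindry}). Let $r=\dim B$ and fix a symmetric ample line bundle on $B$. The variety $[m]^{-1}(X+\xi)$ has degree $m^{2r-2\dim X}\deg X$. It is the union of the $m^{2r}$ distinct translates of $X$ by $B[m]$. So $X$ is a point $x$, and $(m-1)x=\xi$ shows that $x$ is torsion.
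\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTorsion}]
By Corollary~\ref{Base}, $Z=[\pi]Y$ is totally geodesic.

Let $X$ be an irreducible component of the geometric generic fiber of $Y\to Z$. It is defined over $\C(S)$ for some irreducible variety $S$ which is quasi-finite and dominant over $Z$. Let $Y'$ be its closure in $\Ug\times_{\Ag}S$. The map $Y'\to Y$ is quasi-finite and dominant, so the points $t\in Y'$ above $a$-special points are dense.

Choose $K$ so that all these varieties and maps are defined over it. Take $c$ from Theorem~\ref{Inputs}(1) and $e$ from Lemma~\ref{Fix}. Given $u\in\hat\Z^\times$, let $\sigma\in G_K$ act on $A_\tors$ as $u^c$. For $t$ as above, Lemma~\ref{Fix} shows that $\sigma^e$ fixes the image of $t$ in $S$ and acts on the torsion of that fiber as $u^{ce}$. Hence $u^{ce}t=\sigma^et\in Y'$. By Proposition~\ref{Coset}, $X=x+B'$, where $B'$ is an abelian subvariety and $nx=0$ for some $n\geqslant1$.

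It remains to express this over $Z$. The subvariety $B'$ is the image of an endomorphism, which is defined over $\C(Z)$ because the $N$-torsion is \cite[Theorem~2.4]{Silverberg}. So $B'$ extends to an abelian subscheme $\cB'$ over the normalization of $Z$, and $Y$ is the image of an irreducible component of $[n]^{-1}\cB'$. Take $[n]^{-1}\cB'$ over the normal locus of $Z$, and the whole fiber over any other point. This is a subgroup of $[\pi]^{-1}(Z)$ with $Y$ as an irreducible component.
\end{proof}

\section{Reduction of an isogeny class}\label{SecReduction}
\subsection{Preliminary}\label{SubsecPrimes}
Recall that $\Ug\to\Ag$ is defined, as a moduli scheme, over $\Z[1/N,\zeta_N]$. Let $R\subset K$ be any smooth $\Z[1/N,\zeta_N]$-algebra of finite type with fraction field $K$ such that $a\in\Ag(R)$.

Let $\p$ be a maximal ideal of $R$, with residue field $k_\p$ of characteristic $p$. Fix an embedding of $R$ in the Witt ring $W(k_\p)$ lifting $R\to k_\p$. One is obtained by sending \'etale coordinates at $\p$ to algebraically independent lifts of their residues and applying Hensel's lemma. Put $K_\p=W(k_\p)[1/p]$ and extend the embedding to $\bar K\hookrightarrow\bar{K_\p}$. A Frobenius element of $\Gal(\bar{K_\p}/K_\p)$ restricts to an element $\Fr_\p\in G_K$.

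For $b\in\Lambda$, the variety $A_b$ has good reduction over $\bar{K_\p}$, being isogenous to $A$. So $b$ has a \textbf{reduction at $\p$} in $\Ag(\bar{k_\p})$, and each point of $A_b(\bar K)$ has one in $\Ug(\bar{k_\p})$. We write $A_\p$ for the reduction of $A$, an abelian variety over $k_\p$.

Let $G_\ell$ be the image of $G_K$ in $\GL(T_\ell A)$. For $\ell\neq p$, the element $\Fr_\p$ acts on $T_\ell A=T_\ell A_\p$ as the Frobenius endomorphism. By Chebotarev's theorem \cite{Serre}, the conjugates of the $\Fr_\p$ with $\ell\notin\p$ are dense in $G_\ell$.

Let $\cC_\ell$ be the commutant of $E$ in $\End(A[\ell])$. The following lemma is known (cf.\ \cite{MWTate}), and its proof is the usual argument of Tate and Zarhin.

\begin{lemma}\label{ModEll}
For all large $\ell$, the image of every open subgroup $U\subset G_\ell$ of index at most $2g$ spans $\cC_\ell$ over $\F_\ell$.
\end{lemma}
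\begin{proof}
Let $\cR\subset\cC_\ell$ be the span, and let $x\in A[\ell]^{2g}$ be a basis of $A[\ell]$. The subgroup $M=\cR x$ of $A^{2g}$ is $U$-stable. For large $\ell$, Theorem~\ref{Inputs}(3) gives an isogeny $A^{2g}/M\to A^{2g}$ of degree prime to $\ell$. Hence $M$ is the kernel on $A[\ell]^{2g}$ of a matrix with entries in $E$, and so is stable under $\cC_\ell$. Thus $\cC_\ell x\subset\cR x$, which means that $\cC_\ell=\cR$.
\end{proof}

\subsection{A finiteness criterion}
\begin{prop}\label{Finite}
Let $T\subset\Lambda$ be stable under $G_K$. If the reduction of $T$ at every maximal ideal of $R$ is finite, then $T$ is finite.
\end{prop}
\begin{proof}
Consider the kernels of all isogenies $A\to A_b$ with $b\in T$. The group $G_\ell$ permutes their $\ell$-primary parts. Let $H_\ell\subset G_\ell$ be the closed normal subgroup which preserves each of these parts. We shall prove that $G_\ell/H_\ell$ is finite for all $\ell$ and trivial for large $\ell$.

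This suffices. Indeed, all the kernels are then defined over one finite extension of $K$. By Theorem~\ref{Inputs}(3), the $A_b$ with $b\in T$ fall into finitely many isomorphism classes. Each has finitely many principal polarizations up to automorphism \cite{NN}, and finitely many level structures.

\medskip\noindent\textit{Step 1. For each $\p$ there is a $k\geqslant1$ with $\Fr_\p^k\in H_\ell$ for all $\ell\notin\p$.}

The $A_b$ with $b\in T$ reduce to finitely many abelian varieties $B_j$ over $\bar{k_\p}$. The groups $\Hom_{\bar{k_\p}}(A_\p,B_j)$ are finitely generated. So the $B_j$ and all these homomorphisms are defined over one extension of $k_\p$, of degree $k$ say. Reduction identifies the $\ell$-primary part of the kernel of $A\to A_b$ with that of the kernel of one of these homomorphisms. It is therefore preserved by $\Fr_\p^k$.

\medskip\noindent\textit{Step 2. Each $G_\ell/H_\ell$ is finite.}

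This quotient is a compact $\ell$-adic Lie group, so it has a torsion-free open subgroup. By Step~1 and Chebotarev's theorem, the elements of finite order are dense. So that open subgroup is trivial.

\medskip\noindent\textit{Step 3. Choice of one Frobenius element.}

Fix embeddings $\bar\Q\hookrightarrow\bar\Q_\ell$ and an isomorphism $E\otimes\bar\Q\simeq\prod_i\mathrm{M}_{n_i}(\bar\Q)$. For large $\ell$ it reduces to an isomorphism $E\otimes\bar\F_\ell\simeq\prod_i\mathrm{M}_{n_i}(\bar\F_\ell)$. Let $\varepsilon_i$ be the first diagonal matrix unit of the $i$-th factor. Fix a prime $\ell_0$ and put
\[
W_i=\varepsilon_i(T_{\ell_0}A\otimes\bar\Q_{\ell_0}),\qquad W_{i,\ell}=\varepsilon_i(A[\ell]\otimes\bar\F_\ell)\quad(\ell\text{ large}).
\]
The commutant of $E$ on $T_{\ell_0}A\otimes\bar\Q_{\ell_0}$ is $\prod_i\End(W_i)$, and likewise $\cC_\ell\otimes\bar\F_\ell=\prod_i\End(W_{i,\ell})$. We say that an operator \emph{separates} a family of spaces if it has a simple eigenvalue on each of them and its characteristic polynomials on them are pairwise distinct.

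Let $\mathbf G$ be the identity component of the Zariski closure of $G_{\ell_0}$ over $\bar\Q_{\ell_0}$. By Theorem~\ref{Inputs}(2), $\mathbf G$ is reductive and the $W_i$ are pairwise non-isomorphic irreducible representations of it. So they have distinct characters, and each has a weight of multiplicity one, namely its highest weight.

Let $k_0$ be a common multiple of the orders of all roots of unity of degree at most $4g^2$ over $\Q$. The set of $h\in\mathbf G$ such that $h^{k_0}$ separates $(W_i)_i$ is Zariski open. It is non-empty, as it contains a general element of a maximal torus. By Chebotarev's theorem there is a $\p$, with $\ell_0\notin\p$, such that $\Fr_\p^{k_0}$ separates $(W_i)_i$.

For this $\p$ take $k$ as in Step~1 and divisible by $k_0$, and put $\phi=\Fr_\p^k$. The eigenvalues of $\Fr_\p$ have degree at most $2g$ over $\Q$. So two of them have the same $k$-th power exactly when they have the same $k_0$-th power. Hence $\phi$ separates $(W_i)_i$.

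For $\alpha\in E$ and $j\geqslant0$, the trace of $\alpha\phi^j$ on $T_\ell A$ is the trace of an endomorphism of $A_\p$, so it is an integer independent of $\ell\notin\p$. By linearity, the traces of the $\varepsilon_i\phi^j$ are algebraic numbers independent of $\ell$. Therefore the eigenvalues of $\phi$ on $W_{i,\ell}$, with multiplicities, are the reductions of its eigenvalues on $W_i$. For large $\ell$ distinct eigenvalues have distinct reductions. Thus, for large $\ell$, the element $\phi\in H_\ell$ separates $(W_{i,\ell})_i$.

\medskip\noindent\textit{Step 4. We have $H_\ell=G_\ell$ for large $\ell$.}

By Lemma~\ref{ModEll}, $W_{i,\ell}$ is irreducible under every open subgroup of $G_\ell$ of index at most $2g$. By Clifford's theorem it is semi-simple under $H_\ell$, and $G_\ell$ permutes its isotypic components. The stabilizer of a component has index at most $2g$, so there is only one component.

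Since $\phi\in H_\ell$ has a simple eigenvalue on $W_{i,\ell}$, this isotypic $H_\ell$-module is irreducible. The characteristic polynomials of $\phi$ show that the $H_\ell$-modules $W_{i,\ell}$ are pairwise non-isomorphic. By the Jacobson density theorem $H_\ell$ spans $\prod_i\End(W_{i,\ell})$, and hence it spans $\cC_\ell$ over $\F_\ell$.

The commutant $\cC$ of $E$ in $\End(T_\ell A)$ is a saturated submodule, so $\cC/\ell\cC$ embeds in $\cC_\ell$. By Nakayama's lemma $H_\ell$ spans $\cC$ over $\Z_\ell$. As $G_\ell\subset\cC$, every $H_\ell$-stable subgroup of $A[\ell^\infty]$ is $G_\ell$-stable. By the definition of $H_\ell$, this gives $H_\ell=G_\ell$.
\end{proof}

\section{Proof of the non-torsion case}\label{SecCurve}
By Lemma~\ref{Hecke}, Theorem~\ref{MainCurve} is contained in the following statement.

\begin{thm}\label{FiniteRank}
Let $\Gamma\subset A(\C)$ be a subgroup of finite rank. An irreducible curve $Y\subset\Ug$ with $Y\cap\Sigma_\Gamma$ infinite is weakly special.
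\end{thm}

In the next two subsections, $Y$ is an irreducible curve defined over $K$ and not contained in a fiber. We write $\Gamma_K$ for the group of points of $A(\bar K)$ with a positive multiple in $A(K)$, and $\Sigma$ for $\Sigma_{\Gamma_K}$. The set $Y\cap\Sigma$ is stable under $G_K$.

\subsection{Descent to rational points}
The second half of the next proof is the computation behind Sah's lemma, familiar from the Kummer theory of abelian varieties (see \cite[Appendix~2]{Hindry} and \cite{RYMixed}). By letting the auxiliary variety $A'$ depend on the point, we avoid any lower bound for Kummer groups.

\begin{lemma}\label{Descent}
There is an $m\geqslant1$ with the following property. For each $t\in Y\cap\Sigma$ there are an abelian variety $A'$ over $K$, isogenous to $A$ over $K$, and a $\bar K$-isogeny $f'\colon A'\to A_{[\pi]t}$, such that $mt\in f'(A'(K))$.
\end{lemma}
\begin{proof}
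Take $c$ from Theorem~\ref{Inputs}(1), and $e$ from Lemma~\ref{Fix} applied to $Y\to\Ag$. Write $t=f(x)$, with $f$ an isogeny and $nx\in A(K)$ for some $n\geqslant1$.

Let $G_0\subset G_K$ be the subgroup acting trivially on $A_\tors$. The map $\kappa\colon G_0\to A[n]$, $\tau\mapsto\tau x-x$, is a homomorphism. It satisfies $\kappa(\gamma\tau\gamma^{-1})=\gamma\kappa(\tau)$ for $\gamma\in G_K$, because $\tau$ fixes the torsion point $\gamma^{-1}x-x$. So $M=e\kappa(G_0)$ is stable under $G_K$, and the quotient $q\colon A\to A'=A/M$ is defined over $K$. Every $\tau\in G_0$ is a homothety, so Lemma~\ref{Fix} gives
\[
f(e\kappa(\tau))=f(\tau^ex-x)=\tau^et-t=0.
\]
Thus $f=f'\circ q$ for an isogeny $f'$. The point $x'=q(ex)$ is fixed by $G_0$, and
\[
nx'\in A'(K),\qquad f'(x')=et.
\]

Let $u\in\hat\Z^\times$ be equal to $3$ at the prime $2$ and to $2$ at all odd primes. Let $\sigma$ be the $e$-th power of a homothety acting as $u^c$. Then $\sigma$ fixes $t$, commutes with $f'$, and acts on $A'_\tors$ as $u^{ce}$. Choose an integer $j\equiv u^{ce}\pmod n$ and put $z=\sigma x'-jx'$. Since $\sigma$ is central in $G_K/G_0$, every $\gamma\in G_K$ satisfies
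\[
\gamma z-z=(\sigma-j)(\gamma x'-x').
\]
This vanishes because $\gamma x'-x'\in A'[n]$. So $z\in A'(K)$.

The group $f'(A'(K))$ now contains $f'(z)=(1-j)et$ and $f'(nx')=net$, and hence $\gcd(n,j-1)\,et$. The integer $\gcd(n,j-1)$ divides $u^{ce}-1$ in $\hat\Z$, so it divides $(2^{ce}-1)(3^{ce}-1)$. We may therefore take $m=e(2^{ce}-1)(3^{ce}-1)$.
\end{proof}

\begin{cor}\label{Order}
Let $\p$ be a maximal ideal of $R$. The integer $m\cdot\#A_\p(k_\p)$ kills the reduction at $\p$ of every point of $Y\cap\Sigma$.
\end{cor}
\begin{proof}
The variety $A'$ has good reduction over $K_\p$. Its reduction is $k_\p$-isogenous to $A_\p$, so it has $\#A_\p(k_\p)$ rational points. This number therefore kills the reduction of $A'(K)$. Finally, $f'$ is compatible with reduction.
\end{proof}

\subsection{Reduction of the curve}
\begin{lemma}\label{NonTorsion}
Suppose that $Y$ is not constant up to torsion. After enlarging $K$, we can choose $R$ as in \S\ref{SubsecPrimes} so that the closure $\cY$ of $Y$ in $\mathfrak A_{g,R}$ has the following property: for every $\p$ and every $n\geqslant1$, only finitely many points of $\cY_\p(\bar{k_\p})$ are killed by $n$.
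\end{lemma}
\begin{proof}
Let $B$ and $y$ be as in \S\ref{SubsecCurves}. Let $C$ be the smooth projective curve with function field $\C(Y)$, and let $\cG\to C$ be the identity component of the N\'eron model of $B$. Fix a symmetric ample line bundle on $B$, rigidified at the origin. Since $\cG\to C$ is smooth with connected fibers, it extends uniquely to a line bundle $\cL$ on $\cG$ rigidified along the zero section. Uniqueness gives $[2]^*\cL\simeq\cL^{\otimes4}$.

Some positive multiple $z$ of $y$ is a section of $\cG$, and $\delta=\deg z^*\cL$ is its canonical height over $\C(Y)$ \cite[Chapter~11, \S5]{Lang}. By the Lang-N\'eron theorem, a point of height zero is the sum of a torsion point and the image of a complex point of the $\C(Y)/\C$-trace of $B$ \cite[Chapter~6, Theorem~5.4]{Lang}. So our hypothesis gives $\delta>0$.

Enlarge $K$ and spread out over $R$ the objects $C$, $\cG$, $\cL$, $z$ and the isomorphism $[2]^*\cL\simeq\cL^{\otimes4}$. Also spread out the identification of a dense open subset $U\subset C$ with an open subset of $Y$, and that of $\cG|_U$ with the pull-back of $\Ug$. After inverting an element of $R$, for every $\p$ the fibers $C_\p$ and $\cY_\p$ are geometrically irreducible curves with the common dense open subset $U_\p$, the curve $C_\p$ is smooth, and $\deg z_\p^*\cL=\delta$.

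The numbers $\deg(2^jz_\p)^*\cL=4^j\delta$ are distinct, so the section $z_\p$ has infinite order. Hence the irreducible curve $\cY_\p$ is not contained in the kernel of $[n]$, and it meets this kernel in a finite set.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{FiniteRank}]
Suppose first that $Y$ lies in a fiber $A_b$. Since $\Hom(A,A_b)$ is finitely generated, $\Sigma_\Gamma\cap A_b$ lies in a group of finite rank. By the Mordell-Lang theorem (see \cite{McQuillan}), an irreducible curve with infinitely many points in such a group is a translate of an elliptic curve $B'\subset A_b$. This translate is weakly special: for $x\in\Hg$ above $b$, take $Q=V\rtimes\MT(x)$ and its normal subgroup $H_1(B',\Q)\subset V$.

Now suppose that $Y$ is not contained in a fiber. The curve $[\pi]Y$ is weakly special by Corollary~\ref{Base}. By Lemma~\ref{Criterion} it is enough to show that $Y$ is constant up to torsion.

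Assume that it is not. Choose $K$ so that $Y$ is defined over $K$ and $\Gamma\subset\Gamma_K$. Then enlarge $K$ and choose $R$ as in Lemma~\ref{NonTorsion}. By that lemma and Corollary~\ref{Order}, the reduction of $Y\cap\Sigma$ at each $\p$ is finite. The same then holds for the $G_K$-stable set $T=[\pi](Y\cap\Sigma)\subset\Lambda$, which is finite by Proposition~\ref{Finite}. As $Y\to\Ag$ is quasi-finite, $Y\cap\Sigma$ is finite. But it contains the infinite set $Y\cap\Sigma_\Gamma$, a contradiction.
\end{proof}

\section{Variants of the main theorems}\label{SecVariants}
In \cite[\S8]{Gao} the generalized Hecke orbit is replaced by the division points of the isogeny orbit of a finitely generated group, and the resulting statement is deduced from Conjecture~\ref{APZ}. For curves, Theorem~\ref{FiniteRank} proves this variant unconditionally over $\C$. Over $\bar\Q$ it is due to Dill \cite{DillCurves}.

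In the proof of Theorem~\ref{MainTorsion}, hypotheses (1) and (2) serve only to show that $[\pi]Y$ is totally geodesic. Richard and Yafaev \cite{RYPure} have proved Corollary~\ref{Base} without either hypothesis. With their theorem in place of Orr's, \S\ref{SecTorsion} gives Zannier's conjecture \cite[Conjecture~1.4]{Gao} in full. That result is also contained in \cite{RYMixed}.

\begin{thebibliography}{99}
\bibitem{BS} F.~Beukers and C.~J.~Smyth, \emph{Cyclotomic points on curves}, Number theory for the millennium~I, A~K~Peters, 2002, 67--85.

\bibitem{DillCurves} G.~A.~Dill, \emph{Unlikely intersections between isogeny orbits and curves}, J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1801.05701.

\bibitem{DillTorsion} G.~A.~Dill, \emph{Torsion points on isogenous abelian varieties}, Compos. Math. \textbf{158} (2022); arXiv:2011.05815.

\bibitem{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, Aspects of Mathematics E6, Vieweg, 1984.

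\bibitem{GM} A.~Galateau and C.~Mart\'inez, \emph{A bound for the torsion on subvarieties of abelian varieties}, arXiv:1710.04577.

\bibitem{Gao} Z.~Gao, \emph{A special point problem of Andr\'e-Pink-Zannier in the universal family of abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 231--266.

\bibitem{Hindry} M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. \textbf{94} (1988), 575--603.

\bibitem{Lang} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{LW} Q.~Lin and M.-X.~Wang, \emph{Isogeny orbits in a family of abelian varieties}, Acta Arith. \textbf{170} (2015); arXiv:1403.3976.

\bibitem{MW} D.~Masser and G.~W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. (2) \textbf{137} (1993), 459--472.

\bibitem{MWTate} D.~Masser and G.~W\"ustholz, \emph{Refinements of the Tate conjecture for abelian varieties}, Abelian varieties (Egloffstein, 1993), de Gruyter, 1995, 211--223.

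\bibitem{McQuillan} M.~McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem{Moonen} B.~Moonen, \emph{Linearity properties of Shimura varieties.~I}, J. Algebraic Geom. \textbf{7} (1998), 539--567.

\bibitem{NN} M.~S.~Narasimhan and M.~V.~Nori, \emph{Polarisations on an abelian variety}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 125--128.

\bibitem{Orr} M.~Orr, \emph{Families of abelian varieties with many isogenous fibres}, J. Reine Angew. Math. \textbf{705} (2015), 211--231; corrected version at arXiv:1209.3653.

\bibitem{Pink} R.~Pink, \emph{A combination of the conjectures of Mordell-Lang and Andr\'e-Oort}, Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005, 251--282.

\bibitem{Richard} R.~Richard, \emph{Pink and mixed Hybrid Conjecture for $\mathcal A_g$}, arXiv:2612.15064.

\bibitem{RYPure} R.~Richard and A.~Yafaev, \emph{Generalised Andr\'e-Pink-Zannier conjecture for Shimura varieties of abelian type}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{141} (2025).

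\bibitem{RYMixed} R.~Richard and A.~Yafaev, \emph{Hybrid conjecture in a mixed Shimura variety}, arXiv:2604.23376.

\bibitem{Serre} J.-P.~Serre, \emph{Zeta and $L$ functions}, Arithmetical algebraic geometry (Purdue, 1963), Harper \& Row, 1965, 82--92.

\bibitem{Silverberg} A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra \textbf{77} (1992), 253--262.

\bibitem{Wintenberger} J.-P.~Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.
\end{thebibliography}

\end{document}
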